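# Effective recurrence without ergodicity, and its converses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in any computable probability space, an $n$-random point returns to every $\Pi^0_n$ set containing it under every computable measure-preserving transformation. This confirms a conjecture of Veltri. For $n=1$ it is the one-transformation case of a conjecture of Downey, Nandakumar and Nies on multiple recurrence, which we show is false for two or more transformations.

In Cantor space, we show that the points which recur in $\Pi^0_1$ sets with computable measure under all computable ergodic transformations are exactly those that are Schnorr random or weakly 1-generic. Veltri's other sufficient conditions for $\Pi^0_n$ sets turn out not to be necessary. For points that are not high, we characterize recurrence in arbitrary $\Pi^0_1$ sets, with and without ergodicity.

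## 1. Introduction

Let $T$ be a measure-preserving transformation (m.p.t.) of a probability space $(X,\mu)$. A point $x$ *recurs* in a set $P$ if $T^k(x)\in P$ for some $k>0$. By Poincaré's theorem, almost every point of $P$ recurs in $P$. If we restrict to effectively given maps and sets, then almost every point satisfies all instances of the theorem at once. This paper is about which points do.

### 1.1. Prior work

The following is known.

1. Martin-Löf random points visit every $\Pi^0_1$ set of positive measure under every computable *ergodic* m.p.t. This is due to Kučera [Ku] for the shift; for the general case see [BDHMS] and [FGMN].
2. Downey, Nandakumar and Nies [DNN] conjectured the following. If $T_1,\dots,T_d$ are commuting computable m.p.t.'s and $x$ is a Martin-Löf random member of a $\Pi^0_1$ set $P$, then some $k>0$ satisfies $T_i^k(x)\in P$ for all $i$. They proved this for shifts and noted that weak 2-randomness suffices in general. They also recorded Rute's observation that Schnorr randomness suffices in Cantor space when $P$ has computable measure.
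3. Veltri [V] gave sufficient conditions for recurrence in $\Pi^0_n$ sets in terms of both randomness and genericity. For arbitrary $\Pi^0_n$ sets and arbitrary computable m.p.t.'s, the weakest randomness notion shown there to suffice is weak $(n+1)$-randomness. He conjectured that $n$-randomness is enough [V, Conjecture 4.2].
4. Veltri also proved two converses in Cantor space. A point that is not Kurtz random fails to recur in some clopen set under a partial ergodic map. A point that is neither Schnorr random nor weakly 1-generic fails to recur in some $\Pi^0_1$ set with computable measure, under a map that need not be ergodic [V, Theorems 2.9 and 3.34].

### 1.2. Main results

Our first result proves Veltri's conjecture.

**Theorem A.** *Let $x$ be an $n$-random point of a computable probability space. Then $x$ recurs in every $\Pi^0_n$ set containing it, under every computable m.p.t. defined at $x$.*

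In particular, the conjecture of [DNN] is true for $d=1$. It is false for every $d\ge2$, even for rotations of the circle (Theorem 4.8), although it holds for difference random points (Theorem 4.7).

For the converses we work in Cantor space with the Lebesgue measure. Let $\mathsf R$ be the set of points $x$ that recur in every $\Pi^0_1$ set $P\ni x$ of positive measure, under every computable m.p.t. defined at $x$. Define $\mathsf E$ in the same way using only ergodic maps. Define $\mathsf R_c$ and $\mathsf E_c$ by allowing only sets $P$ with computable measure. Thus $\mathsf R\subseteq \mathsf R_c\cap\mathsf E$ and $\mathsf R_c\cup\mathsf E\subseteq\mathsf E_c$.

**Theorem B.** *A point lies in $\mathsf E_c$ if and only if it is Schnorr random or weakly 1-generic.*

The map that defeats recurrence can be taken to be a computable conjugate of any prescribed total computable ergodic map, such as the two-sided shift. Table 1 collects our results on the four classes. Local tests are introduced in Definition 4.3.

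| Class | Arbitrary points | Exact description among non-high points |
|---|---|---|
| $\mathsf E_c$ | exactly "Schnorr random or weakly 1-generic" | Martin-Löf random or weakly 1-generic |
| $\mathsf E$ | the conditions of [V] are not necessary | Martin-Löf random or weakly 1-generic |
| $\mathsf R_c$ | strictly between "Schnorr random or 1-generic" and $\mathsf E_c$ | passes every local test |
| $\mathsf R$ | Martin-Löf randomness suffices, computable randomness does not | passes every local test |

*Table 1. Recurrence in $\Pi^0_1$ sets containing the point.*

These results answer Questions 2.15, 2.16 and 3.50 of [V] positively, and Questions 3.51 and 4.17 negatively. The sufficient conditions of [V] for $\Pi^0_n$ sets with $n\ge2$ are not necessary either (Theorem 4.6). We do not obtain an exact description of the high members of $\mathsf E$, $\mathsf R_c$ or $\mathsf R$.

### 1.3. Organization

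Section 2 treats clopen sets, and Section 3 treats $\Pi^0_1$ sets with computable measure. Section 4 treats arbitrary $\Pi^0_n$ sets, followed by frequency and multiple recurrence. The proof of Theorem A, in Section 4.1, is independent of Sections 2 and 3. Standard facts are stated in the Appendix.

### 1.4. Notation

We follow the conventions of [V]. A *computable m.p.t.* may be partial. Its domain is invariant and has measure 1, and preimages of basic open sets are uniformly $\Sigma^0_1$ in the domain. An *$n$-test* is a sequence of uniformly $\Sigma^0_n$ sets with $\mu(U_m)\le2^{-m}$. It is a *Schnorr $n$-test* if these measures are uniformly $\emptyset^{(n-1)}$-computable. A point is *(Schnorr) $n$-random* if it lies in the intersection of no such test. It is *weakly $n$-random* if it lies in no null $\Pi^0_n$ set, and *Kurtz random* if this holds for $n=1$.

In Cantor space, $\lambda$ is the Lebesgue measure, $2^\ell$ is the set of strings of length $\ell$, and $[\sigma]$ is the cylinder of $\sigma$. A point is *1-generic* if it is on the boundary of no $\Sigma^0_1$ set, and *weakly 1-generic* if it lies in every dense $\Sigma^0_1$ set. We write $\neg A$ for the complement of $A$.

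Call a Turing functional *good* if it is defined almost everywhere and preserves $\lambda$. Compositions of good functionals are good. Every computable m.p.t. on $2^{\mathbb N}$ is the restriction of a good functional, namely the one that determines the output bit by bit from the enumerations of the preimages of cylinders.

## 2. Effective recurrence in clopen sets

### 2.1. Constructing computable automorphisms

A *computable automorphism* is a computable measure-preserving homeomorphism $\Phi$ of $2^{\mathbb N}$. Its inverse is computable by compactness. We call $\Phi^{-1}S\Phi$ a *computable conjugate* of $S$. It inherits totality, injectivity, ergodicity and mixing from $S$.

A *matching* is a finite set of pairs $(C,D)$ of nonempty clopen sets with $\lambda(C)=\lambda(D)$, such that the sets $C$ partition $2^{\mathbb N}$ and so do the sets $D$. One matching *refines* another if each of its pairs is contained, coordinatewise, in a pair of the other.

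**Lemma 2.1.** *Consider a computable sequence of matchings, each refining the previous one, in which the largest diameter of a set tends to 0. Then some computable automorphism satisfies $\Phi(C)=D$ for all pairs $(C,D)$ that occur.*

*Proof.* A point $y$ determines a nested sequence of sets $C\ni y$. Let $\Phi(y)$ be the unique point common to their partners. This map is computable, and the symmetric definition gives its inverse. It preserves measure because every clopen set is a disjoint union of sets $D$ from one matching. ∎

### 2.2. Failing recurrence

We regard the two-sided shift as a map on $2^{\mathbb N}$ through a computable bijection between $\mathbb Z$ and $\mathbb N$.

**Theorem 2.2.** *Let $S$ be the one-sided or two-sided shift, and suppose $x$ is not Kurtz random. Then there are a clopen set $A\ni x$ and a computable conjugate $T$ of $S$ such that $T^k(x)\notin A$ for all $k>0$.*

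*Proof.* Let $x\in\bigcap_sQ_s$, where the $Q_s$ are uniformly clopen and decreasing, with $\lambda(Q_s)\to0$. Put
$$K=\{z: z_0z_1=00 \text{ and } z_kz_{k+1}\ne00\text{ for all }k\ge1\}.$$
This set is closed and has no isolated points, and we can decide whether a clopen set meets it. We build matchings while maintaining a number $s$ such that every pair satisfies
$$D\cap K=\emptyset\implies C\cap Q_s=\emptyset. \tag{1}$$
Start with the pair $(2^{\mathbb N},2^{\mathbb N})$. At stage $j$, refine twice.

- Split each $C$ into cylinders of length at least $j$. Split its partner $D$ into clopen sets of the same measures, all meeting $K$ if $D$ does. This is possible because $D\cap K$ is empty or infinite.
- Split each $D$ into cylinders of length at least $j$. If $D$ meets $K$, select one of these cylinders, $D_0$, that meets $K$. Increase $s$ until $\lambda(Q_s)\le\lambda(D_0)$ for all selected $D_0$. Then split each $C$ into clopen sets of the corresponding measures, so that the partner of $D_0$ contains $C\cap Q_s$.

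Both refinements preserve (1). Let $\Phi$ be given by Lemma 2.1. By (1), every neighborhood of $\Phi(x)$ meets $K$, so $\Phi(x)\in K$. Take $T=\Phi^{-1}S\Phi$ and $A=\Phi^{-1}\{z:z_0z_1=00\}$. ∎

Thus the map in [V, Theorem 2.9] can always be taken to be total, invertible and mixing.

## 3. Effective recurrence in $\Pi^0_1$ sets with computable measure

### 3.1. Characterizing ergodic recurrence

Gács, Hoyrup and Rojas [GHR] used an isomorphism of Cantor space to make a point that is not Schnorr random atypical for the shift. We combine that idea with Veltri's use of a dense open set as a reserve of space.

**Theorem 3.1.** *Let $S$ be a total computable m.p.t. on $2^{\mathbb N}$ whose periodic points form a null set, and let $\varepsilon\in(0,1)$ be rational. Suppose $x$ is neither Schnorr random nor weakly 1-generic. Then there are a computable conjugate $T$ of $S$ and a $\Pi^0_1$ set $P\ni x$ with computable measure at least $1-\varepsilon$ such that $T^k(x)\notin P$ for all $k>0$.*

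*Proof.* Fix a dense $\Sigma^0_1$ set $V\not\ni x$. By Fact A.3, fix uniformly clopen sets $B_i$ such that $\sum_i\lambda(B_i)$ is computable and $x\in B_i$ for infinitely many $i$.

*Step 1: One round of the construction.*

A round has a number $j\ge1$. It begins with a length $\ell$ and a permutation $\varphi$ of $2^\ell$, viewed as a matching of cylinders. For each $\sigma\in2^\ell$, find a cylinder $V_\sigma\subseteq V\cap[\sigma]$. Next find disjoint clopen sets $M_j$ and $N_j$ such that

- $M_j$ meets every cylinder of length $\ell$;
- $\lambda(N_j)\le2^{-j}\varepsilon$, and $\lambda(N_j)\le\lambda(V_\sigma)$ for all $\sigma$;
- $S^k(M_j)\subseteq N_j$ for $1\le k\le j$.

These conditions are decidable, so it suffices to show that such sets exist. Choose points $y_\tau\in[\tau]$, for $\tau\in2^\ell$, independently at random. Almost surely $S^k(y_\tau)\ne y_{\tau'}$ for all $\tau,\tau'$ and all $k\ge1$. Let $N_j$ be a small clopen neighborhood of $\{S^k(y_\tau):\tau\in 2^\ell,\ 1\le k\le j\}$ that avoids the points $y_\tau$. By continuity, a small clopen neighborhood of the points $y_\tau$ serves as $M_j$.

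The round now announces $\delta_j=\min_{\tau\in2^\ell}\lambda(M_j\cap[\tau])>0$ and receives a clopen set $G_j$ with $\lambda(G_j)\le\delta_j$. For each $\sigma$, choose a clopen set $K_\sigma\subseteq V_\sigma$ with the same measure as $N_j\cap[\varphi(\sigma)]$. Refine $\varphi$ to a permutation of the strings of some greater length that maps
$$K_\sigma\ \text{ onto }\ N_j\cap[\varphi(\sigma)],\qquad (G_j\cap[\sigma])\setminus K_\sigma\ \text{ into }\ M_j\cap[\varphi(\sigma)].$$
There is room for both because $M_j$ and $N_j$ are disjoint.

An infinite run of rounds, starting from $\ell=0$, yields by Lemma 2.1 a computable automorphism $\Phi$. For each round $j$ of the run,
$$\Phi^{-1}(N_j)\subseteq V\quad\text{and}\quad\Phi(G_j\setminus V)\subseteq M_j. \tag{2}$$

*Step 2: Supplying the sets $G_j$.*

We carry out two separate runs, one with the odd numbers $j$ and one with the even numbers. Then $\delta_j$ depends only on the sets $G_i$ with $i\le j-2$. We can therefore compute $t_1<t_2<\cdots$ such that
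$$\sum_{i\ge t_j}\lambda(B_i)\le\delta_j,\qquad\text{where}\qquad G_j=\bigcup_{t_j\le i<t_{j+1}}B_i.$$
Indeed, $t_1,\dots,t_{j-1}$ determine $\delta_j$, and from $\delta_j$ we find $t_j$. In at least one of the two runs, $x\in G_j$ for infinitely many $j$. Let $\Phi$ come from that run.

*Step 3: Verification.*

Let $T=\Phi^{-1}S\Phi$ and $P=\neg\bigcup_j\Phi^{-1}(N_j)$, where $j$ ranges over the chosen run. Since $\lambda(N_j)\le2^{-j}\varepsilon$, the measure of $P$ is computable and at least $1-\varepsilon$. By (2), $x\in P$. Given $k>0$, take $j\ge k$ in the run with $x\in G_j$. Then $\Phi(x)\in M_j$ by (2), so $T^k(x)\in\Phi^{-1}(N_j)\subseteq\neg P$. ∎

The next corollary contains Theorem B.

**Corollary 3.2.** *Let $S$ be a total computable ergodic m.p.t. on $2^{\mathbb N}$. The following are equivalent.*

(a) *$x$ is Schnorr random or weakly 1-generic.*

(b) *$x\in\mathsf E_c$.*

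(c) *Under every computable conjugate of $S$, the point $x$ recurs in every $\Pi^0_1$ set containing it with positive computable measure.*

*Proof.* Fact A.6 gives (a)⇒(b), and (b)⇒(c) is immediate. An ergodic map of a non-atomic space has a null set of periodic points, so Theorem 3.1 gives (c)⇒(a). ∎

### 3.2. A weakly 1-generic point that fails to recur

**Lemma 3.3.** *Suppose $x=a\oplus b$ is Kurtz random and $b\le_Ta$. Then $x\notin\mathsf R$. If in addition $a$ is not Schnorr random, then $x\notin\mathsf R_c$.*

*Proof.* Let $T(a'\oplus b')=a'\oplus(b'+1)$, where $+1$ is addition in the 2-adic integers. Then $T^k(x)=a\oplus(b+k)$, and $b+k\ne b$ for $k>0$. Write $b=\Gamma^a$, and let $V_{m,s}$ be the clopen set of all $a'\oplus b'$ such that $\Gamma^{a'}(m)$ halts within $s$ steps with a value other than $b'(m)$. The $\Pi^0_1$ set $P=\neg\bigcup_{m,s}V_{m,s}$ contains $x$ and no $T^k(x)$ with $k>0$. It has positive measure because $x$ is Kurtz random.

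If $a$ fails a Schnorr test $(U_i)$, add the requirement $a'\in U_{m+s}$ to the definition of $V_{m,s}$. The argument is unchanged. The sets $V_{m,s}$ are now uniformly $\Sigma^0_1$ with uniformly computable measures at most $2^{-m-s}$, so $\lambda(P)$ is computable. ∎

Kjos-Hanssen used a high minimal degree to obtain random sequences with Turing equivalent halves; see [N, Remark 3.5.22]. The same device applies here.

**Corollary 3.4.** *Some weakly 1-generic point is not in $\mathsf R_c$, and some computably random point is not in $\mathsf R$.*

*Proof.* By Fact A.4, some minimal degree contains both a weakly 1-generic point and a computably random point. Both are Kurtz random, so their halves are noncomputable and hence Turing equivalent. The halves of a weakly 1-generic point are weakly 1-generic, so they are not Schnorr random. Apply Lemma 3.3. ∎

### 3.3. A recurrent point that is not 1-generic

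**Theorem 3.5.** *There is a point in $\mathsf R$ that is weakly 1-generic but not 1-generic. In particular, it is neither Schnorr random nor 1-generic.*

*Proof.* We first enumerate a $\Sigma^0_1$ set $V$, and then choose a point on its boundary non-effectively.

For a Turing functional $g$, a string $\beta$ and a clopen set $C$, write $g[\beta]\subseteq C$ if $g$, reading only $\beta$, outputs a string whose cylinder lies in $C$. This relation is c.e. If $g(y)$ is defined, then $g(y)\in C$ exactly when $g[\beta]\subseteq C$ for some prefix $\beta$ of $y$.

*Step 1: Enumerating $V$.*

A *cell* is a triple $(C,\beta,F)$, where $F$ is a finite set of indices of functionals, including the identity, and $g[\beta]\subseteq C$ for all $g\in F$. We enumerate a tree of cells with root $(2^{\mathbb N},\emptyset,\{\mathrm{id}\})$. Each cell $p=(C,\beta,F)$ in the tree does the following, with all computations dovetailed.

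1. It picks $\kappa_p\supseteq\beta$ with $\lambda[\kappa_p]<\lambda[\beta]/(2|F|)$ and puts $[\kappa_p]$ into $V$.
2. For $e=0,1,\dots$ in turn, it searches for a *slot* $(C_e,\beta_e)$. Here $\beta_e\supsetneq\beta$, and $C_e\subseteq C$ is a clopen set disjoint from $[\kappa_p],C_0,\dots,C_{e-1}$. We require that $\lambda(C_e)<2^{-e-2}\lambda[\beta]/|F|$ and that $(C_e,\beta_e,F)$ is a cell.
3. It runs the $e$th program on input $(C_e,\beta_e)$. If the output is a pair $(\beta',F')$ such that $(C_e,\beta',F')$ is a cell, then this cell becomes a child of $p$.

If all members of $F$ are good, then every slot is found. To see this, note that $U=[\kappa_p]\cup\bigcup_{i<e}C_i$ has measure less than $\lambda[\beta]/|F|$. Hence some $y\in[\beta]$ has $g(y)$ defined and in $C\setminus U$ for every $g\in F$. A small neighborhood of these values and a long prefix of $y$ form a slot.

*Step 2: Choosing the point.*

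Say that a cell $q$ *extends* $p$ if $q$ is a proper descendant of $p$, $\beta_q\supsetneq\beta_p$, $F_q\supseteq F_p$, and all members of $F_q$ are good. This relation is transitive. List all pairs $(T_j,W_j)$ consisting of a good functional and a $\Sigma^0_1$ set. Let $p_0$ be the root. Given $p_j=(C,\beta,F)$, write $(T,W)=(T_j,W_j)$ and distinguish two cases.

- *Case 1: some extension $q$ of $p_j$ has $[\beta_q]\subseteq W$.* Let $p_{j+1}=q$.
- *Case 2: otherwise.* Consider the program that, on input $(C',\beta')$, searches for $k>0$ and $\gamma\supseteq\beta'$ such that $T^k[\gamma]\subseteq[\beta']$ and $(C',\gamma,F')$ is a cell, where $F'=F\cup\{gT^k:g\in F\}$. It outputs $(\gamma,F')$. This search succeeds on every slot of $p_j$. Indeed, by Poincaré's theorem almost every $y\in[\beta']$ has $T^k(y)\in[\beta']$ for some $k>0$, and then $g(y)$ and $g(T^k(y))$ lie in $C'$ for all $g\in F$. Let $p_{j+1}$ be the child that this program produces.

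Let $x=\bigcup_j\beta_{p_j}$.

*Step 3: Genericity.*

If $W_j$ is dense, then Case 1 applies, by the program that keeps $F$ and extends the string of its slot into $W_j$. So $x$ is weakly 1-generic.

The cells $p_j$ lie on one branch of the tree, and $x\in C_q$ for every $q$ on that branch. If $q$ is on the branch, then $[\kappa_q]$ is disjoint from $C_{q'}$ for the next cell $q'$. If $q$ is off the branch, then $C_q\supseteq[\kappa_q]$ is disjoint from $C_{q'}$ for some $q'$ on the branch. Thus $x\notin V$. On the other hand, $\kappa_{p_j}$ extends $\beta_{p_j}$ for every $j$. So $x$ is on the boundary of $V$ and is not 1-generic.

*Step 4: Recurrence.*

Let $P\ni x$ be $\Pi^0_1$, and consider a computable m.p.t. defined at $x$. Extend it to a good functional $T$, and take $j$ with $(T_j,W_j)=(T,\neg P)$. Since $x\in P$, Case 2 applied at step $j$. Let $k$ be the number found there, so that $T^k(x)\in[\beta_{p_j}]$.

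Suppose $T^k(x)\notin P$. Choose a prefix $\gamma\supsetneq\beta_{p_j}$ of $T^k(x)$ with $[\gamma]\subseteq\neg P$, and choose $i>j$ with $T^k[\beta_{p_i}]\subseteq[\gamma]$. Consider the program that, on input $(C',\beta')$, searches for $\gamma'\supseteq\gamma$ such that $(C',\gamma',F_{p_j})$ is a cell, and outputs $(\gamma',F_{p_j})$.

This search succeeds on every slot $(C',\beta')$ of $p_i$. For almost every $y\in[\beta']$, the point $z=T^k(y)$ lies in $[\gamma]$. It also satisfies $g(z)\in C'$ for all $g\in F_{p_j}$, because $gT^k\in F_{p_i}$. So a long prefix of $z$ serves as $\gamma'$.

The resulting child of $p_i$ extends $p_j$, and $[\gamma']\subseteq\neg P$. This means that Case 1 applied at step $j$, a contradiction. Hence $T^k(x)\in P$. ∎

Together with Fact A.6 and Corollary 3.4, this gives the entry for $\mathsf R_c$ at arbitrary points in Table 1.

## 4. Effective recurrence in $\Pi^0_n$ sets

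### 4.1. Recurrence for $n$-random points

We use the classical fact that first-return maps preserve measure [Ka], in the following form.

**Lemma 4.1.** *Let $T$ be an m.p.t. and let $B\subseteq A$ be measurable. The set of $y\in A$ whose first return to $A$ exists and lies in $B$ has measure at most $\mu(B)$.*

*Proof.* For $k\ge1$, let $H_k$ be the set of $y$ with $T^k(y)\in B$ and $T^j(y)\notin A$ for $0<j<k$. Then $H_{k+1}=T^{-1}(H_k\setminus A)$, so $\mu(H_k\cap A)=\mu(H_k)-\mu(H_{k+1})$. Summing over $k$ gives $\sum_k\mu(H_k\cap A)\le\mu(H_1)=\mu(B)$. ∎

The idea behind Theorem A is to follow the first return of $x$ as the approximation to $P$ shrinks. Each time that return is removed, the event is paid for by the removed measure, whose total is at most 1.

**Theorem 4.2.** *Let $(X,\mu)$ be a computable probability space, $n\ge1$, and $x$ an $n$-random point. Let $P\ni x$ be $\Pi^0_n$, and let $T$ be a computable m.p.t. with $x\in\operatorname{dom}T$. Then $T^k(x)\in P$ for infinitely many $k$.*

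*Proof.* By Fact A.1, write $P=\bigcap_sP_s$ with $(P_s)$ decreasing, and take uniformly $\Sigma^0_n$ sets $P_s^+\subseteq P_s$ and $P_s^-\subseteq\neg P_s$ with $\mu(P_s^+\cup P_s^-)=1$. By Fact A.2, every iterate of $x$ is $n$-random and so lies in every $P_s^+\cup P_s^-$.

First, $x$ returns to each $P_s$. Indeed, the set $P_s^-\cup\bigcup_{k\ge1}T^{-k}(P_s^+)$ is $\Sigma^0_n$ in $\operatorname{dom}T$ and has measure 1 by Poincaré's theorem. It therefore contains $x$, and $x\notin P_s^-$.

Next, let $G_s$ be the set of $y\in P_s$ whose first return to $P_s$ exists and lies outside $P_{s+1}$. By Lemma 4.1,
$$\sum_s\mu(G_s)\le\sum_s\mu(P_s\setminus P_{s+1})\le1.$$
The sets
$$G_s^+=P_s^+\cap\bigcup_{k\ge1}\Big(T^{-k}(P_s^+\cap P_{s+1}^-)\cap\bigcap_{0<j<k}T^{-j}(P_s^-)\Big)$$
are uniformly $\Sigma^0_n$ in $\operatorname{dom}T$ and satisfy $G_s^+\subseteq G_s$. Moreover, $x\in G_s$ implies $x\in G_s^+$. By Fact A.2, there is $s$ such that $x\notin G_t$ for all $t\ge s$.

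Let $k$ be the first return time of $x$ to $P_s$. If $T^k(x)\notin P$, then $T^k(x)\in P_t\setminus P_{t+1}$ for some $t\ge s$. Since $x\in P_t\subseteq P_s$, the number $k$ is also the first return time of $x$ to $P_t$. Then $x\in G_t$, a contradiction.

So $T^k(x)\in P$. This point is again $n$-random, and repeating the argument gives infinitely many returns. ∎

By Corollary 3.4, Martin-Löf randomness cannot be weakened to computable randomness here.

### 4.2. Characterizing recurrence for non-high points

In the last proof, the measure of $G_s$ was paid for by $P_s\setminus P_{s+1}$. We now ask that the payment be made within each cylinder of length $s$.

**Definition 4.3.** A *local test* is a computable sequence of pairs $(P_s,G_s)$ of clopen sets such that $P_{s+1}\subseteq P_s$ and
$$\lambda(G_s\cap[\sigma])\le\lambda\big((P_s\setminus P_{s+1})\cap[\sigma]\big)\qquad\text{for all }s\text{ and all }\sigma\in2^s.$$
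A point *fails* the test if it lies in every $P_s$ and in infinitely many $G_s$. Otherwise it *passes*.

**Lemma 4.4.** *If $x$ fails a local test, then $x\notin\mathsf R$. If in addition $\sum_s\lambda(G_s)$ is computable, then $x\notin\mathsf R_c$.*

*Proof.* We may assume that $G_s\subseteq P_{s+1}$. After emptying finitely many of the sets $G_s$, we may also assume that $\sum_s\lambda(G_s)<1$. Neither change affects computability of the sum.

By the defining inequality, we can compute an involution $\pi_s$ that exchanges $G_s$ with a clopen set $K_s\subseteq P_s\setminus P_{s+1}$ and fixes all other points. We take it to exchange prefixes of equal length and to leave the first $s$ bits unchanged. Note that $G_s\cup K_s$ is disjoint from $K_0,\dots,K_{s-1}$.

Let $T_0$ be the identity and $T_{s+1}=\pi_sT_s$. The first $s$ bits of $T_t(y)$ are the same for all $t\ge s$. Hence $T=\lim_sT_s$ is total, computable and measure-preserving. Let $P=\neg\bigcup_sK_s$. Then $x\in P$ and $\lambda(P)=1-\sum_s\lambda(G_s)$.

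We claim that every point lies on a finite cycle of $T_s$, and that each cycle has exactly one point outside $K_0\cup\dots\cup K_{s-1}$, called its root. This is clear for $s=0$. If it holds for $s$, then $\pi_s$ moves only roots. For $y\in G_s$ and $z=\pi_s(y)$, the cycles $(y,y_1,\dots,y_p)$ and $(z,z_1,\dots,z_q)$ of $T_s$ merge into the cycle
$$(y,y_1,\dots,y_p,z,z_1,\dots,z_q)$$
of $T_{s+1}$. All other cycles are unchanged. This proves the claim.

The point $x$ is always a root. Its cycle changes only by growing at the end, and it does so infinitely often. We obtain points $x=x_0,x_1,x_2,\dots$ such that $x_k\notin P$ for $k>0$, and $T_s(x_k)=x_{k+1}$ for all large $s$. Thus $T^k(x)=x_k\notin P$ for all $k>0$. ∎

The use of non-highness in the next proof follows [NST].

**Theorem 4.5.** *Suppose $x$ is not high. Then:*

(a) *$x\in\mathsf R\iff x\in\mathsf R_c\iff x$ passes every local test.*

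(b) *$x\in\mathsf E\iff x\in\mathsf E_c\iff x$ is Martin-Löf random or weakly 1-generic.*

*Proof.* For (b), Martin-Löf random and weakly 1-generic points lie in $\mathsf E$, by Theorem 4.2 and Fact A.6. If $x$ is neither, then it is not Schnorr random by Fact A.4, so $x\notin\mathsf E_c$ by Corollary 3.2. Part (a) takes two steps.

*Step 1: If $x$ fails a local test, then $x\notin\mathsf R_c$.*

Let $f(m)$ be the index of the $2^m$th set $G_s$ that contains $x$. Since $f\le_Tx$, Fact A.4 gives a computable $F$ with $f(m)\le F(m)$ for infinitely many $m$. Let $G_s'$ be the set of $y\in G_s$ such that, for some $m$ with $s\le F(m)$, the point $y$ lies in exactly $2^m$ of $G_0,\dots,G_s$. Then $(P_s,G_s')$ is a local test that $x$ fails, and
$$\sum_s\lambda(G_s')=\sum_m\lambda\{y: y\text{ lies in at least }2^m\text{ of }G_0,\dots,G_{F(m)}\}.$$
The $m$th term on the right is at most $2^{-m}$, so the sum is computable. Apply Lemma 4.4.

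*Step 2: If $x\notin\mathsf R$, then $x$ fails a local test.*

Suppose first that $x$ lies in a null $\Pi^0_1$ set. Choose clopen approximations $P_s$ to that set which shrink so fast that $\lambda(P_{s+1}\cap[\sigma])\le\frac12\lambda(P_s\cap[\sigma])$ for all $\sigma\in2^s$. Then $x$ fails the local test with $G_s=P_{s+1}$.

Now let $x$ be Kurtz random, and suppose it does not recur in $P\ni x$ under $T$. Write $P=\bigcap_tQ_t$ with $(Q_t)$ uniformly clopen and decreasing. For $s\le t<v$, let $H(s,t,v)$ be the set of $y\in Q_t$ whose first return to $Q_t\cap[y{\restriction}s]$ exists and lies outside $Q_v$.

These sets increase with $v$ and are uniformly $\Sigma^0_1$ in $\operatorname{dom}T$. By enumerating them we get uniformly clopen sets $H'(s,t,v)$, increasing in $v$, such that
$$H'(s,t,v)\cap\operatorname{dom}T\subseteq H(s,t,v)\quad\text{and}\quad\bigcup_vH(s,t,v)\subseteq\bigcup_vH'(s,t,v).$$
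By Lemma 4.1,
$$\lambda(H'(s,t,v)\cap[\sigma])\le\lambda((Q_t\setminus Q_v)\cap[\sigma])\qquad\text{for }\sigma\in2^s. \tag{3}$$

The point $x$ returns to each clopen set containing it (Fact A.6), but never to $P$. So we may define $g(u)$ as the least $v>u$ such that $x\in H'(s,t,v)$ for all $s\le t\le u$. This function is nondecreasing and $x$-computable. Take a computable increasing $F$ with $F(u)>u$ for all $u$ and $g(u)\le F(u)$ for infinitely many $u$.

Put $h(0)=0$ and $h(i+1)=F(h(i))$. If $h(i)\le u<h(i+1)$ and $g(u)\le F(u)$, then $g(h(i))\le h(i+2)$. Hence, for some $c\in\{0,1\}$, the numbers $u_s=h(2s+c)$ satisfy $g(u_s)\le u_{s+1}$ infinitely often. Let $P_s=Q_{u_s}$ and $G_s=H'(s,u_s,u_{s+1})$. By (3) this is a local test, and $x$ fails it. ∎

### 4.3. Recurrent points outside the known classes

Following [V], a point is *weakly quasi-1-generic* if every $\Pi^0_1$ set containing it has a $\Pi^0_1$ subset with positive computable measure. For $n\ge2$, it is *weakly $\Pi^0_n$-generic* if every $\Pi^0_n$ set containing it has a $\Pi^0_1(\emptyset^{(n-2)})$ subset of positive measure.

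The points below satisfy none of the sufficient conditions in [V, Table 1] for recurrence in arbitrary $\Pi^0_1$ sets, or in $\Pi^0_n$ sets, respectively. They are not covered by Theorem 4.2 either.

**Theorem 4.6.** (a) *Some point of $\mathsf R$ is neither Martin-Löf random nor weakly quasi-1-generic.*

(b) *For each $n\ge2$, some point that is neither Schnorr $n$-random nor weakly $\Pi^0_n$-generic recurs in every $\Pi^0_n$ set containing it, under every computable m.p.t. defined at it.*

*Proof.* We force with closed sets of positive measure, as in [V], but use an intermediate oracle. In part (a), put $n=1$.

*Step 1: The common construction.*

It suffices to find a family of nonempty closed sets, called conditions, with the following properties.

(i) For each condition $Q$ and $\Pi^0_n$ set $P$, some condition $Q'\subseteq Q$ is contained in $P$ or disjoint from $P$.

(ii) For each condition $Q$ and good functional $T$, there are $k>0$ and a condition $Q'\subseteq Q$ such that $T^k(y)\in Q$ for all $y\in Q'$ at which $T^k$ is defined.

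(iii) There is a test $(U_m)$ such that each condition has, for each $m$, a subcondition inside $U_m$. It is a Martin-Löf test in (a) and a Schnorr $n$-test in (b).

(iv) Some condition $Q_0$ is $\Pi^0_n$ and has no subset of the kind required by the genericity notion in question.

Given these, build a decreasing sequence of conditions starting with $Q_0$. Enter each $U_m$ by (iii). For each pair $(T,P)$ apply (i), and then apply (ii) if the new condition lies inside $P$. By compactness the intersection contains a point, and any such point is as required.

In both parts, (ii) holds for the same reason. The set $T^{-k}(Q)$ agrees on the domain of $T^k$ with a set $Q^{k}$ of measure $\lambda(Q)$ that is $\Pi^0_1$ relative to the same oracle as $Q$. By Poincaré's theorem, $Q'=Q\cap Q^{k}$ has positive measure for some $k>0$.

*Step 2: Conditions for (a).*

Fix a c.e. set $A$ with $\emptyset<_TA<_T\emptyset'$. The conditions are the $\Pi^0_1$ sets with positive $A$-computable measure. If two $\Pi^0_1$ sets have $A$-computable measures, then so does their intersection, since $\lambda(Q\cap Q')=\lambda(Q)+\lambda(Q')-\lambda(Q\cup Q')$. This completes (ii).

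For (i), if $\lambda(Q\setminus P)>0$, intersect $Q$ with a suitable cylinder outside $P$. Otherwise take $Q\cap P$.

For (iii), let $(U_m)$ be a universal Martin-Löf test. If a condition $Q$ had $\lambda(Q\cap U_m)=0$, then $Q\setminus U_m$ would be a nonempty $\Pi^0_1$ set of random points with $A$-computable measure. This contradicts Fact A.5. So some cylinder inside $U_m$ meets $Q$ in positive measure.

For (iv), take uniformly computable disjoint sets $I_{m,s}\subseteq[s,\infty)$ of size $m+2$. Let $Z_{m,s}$ be the set of sequences that vanish on $I_{m,s}$. Let $Q_0$ be the complement of the union of those $Z_{m,s}$ for which $m$ enters $A$ at stage $s$. Its measure $\prod_{m\in A}(1-2^{-m-2})$ is positive and $A$-computable.

Suppose $Q\subseteq Q_0$ is $\Pi^0_1$ with computable measure $q>0$. Given $m$, compute a clopen set $C\supseteq Q$ with $\lambda(C\setminus Q)<2^{-m-2}q$, and a number $t$ such that $C$ depends only on the first $t$ bits. For $s\ge t$, independence gives $\lambda(C\cap Z_{m,s})\ge2^{-m-2}q$, so $Z_{m,s}$ meets $Q$. Thus $m$ cannot enter $A$ at a stage $s\ge t$. This makes $A$ computable, a contradiction.

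*Step 3: Conditions for (b).*

Let $Z=\emptyset^{(n-2)}$. By the relativized low basis theorem, take $r$ Martin-Löf random relative to $Z$ such that $B=Z\oplus r$ satisfies $B'\equiv_T\emptyset^{(n-1)}$. The conditions are the $\Pi^0_1(B)$ sets of positive measure. By Friedberg's jump inversion theorem, $B\equiv_TY^{(n-2)}$ for some $Y$, so (i) follows from Fact A.7.

For (iii), the oracle $B'$ can list the conditions as $C_0,C_1,\dots$. It can also find strings $\sigma_{i,m}$ of length $i+m+1$ with $\lambda(C_i\cap[\sigma_{i,m}])>0$. The sets $U_m=\bigcup_i[\sigma_{i,m}]$ form a Schnorr test relative to $B'$, and hence a Schnorr $n$-test.

For (iv) we use a standard argument; compare [KH]. Take consecutive intervals $I_m$ of length $m+2$, and let $Q_0$ be the set of sequences that differ from $r$ on every $I_m$. This is a condition, and it is $\Pi^0_n$ because $r\le_T\emptyset^{(n-1)}$.

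Suppose $Q\subseteq Q_0$ is $\Pi^0_1(Z)$ with positive measure. Let $H_m$ be the set of sequences that agree on $I_m$ with no member of $Q$. These sets are uniformly $\Sigma^0_1(Z)$, independent, and disjoint from $Q$, so $\sum_m\lambda(H_m)<\infty$. But $r$ lies in all of them, contradicting its randomness relative to $Z$. ∎

### 4.4. Frequency of recurrence and multiple recurrence

Call $x$ *difference $n$-random* if there are no $\Pi^0_n$ set $Q$ and uniformly $\Sigma^0_n$ sets $U_m$ with $\mu(Q\cap U_m)\le2^{-m}$ and $x\in Q\cap\bigcap_mU_m$. This notion lies between weak $(n+1)$-randomness and $n$-randomness. For $n=1$ in Cantor space, it picks out the Martin-Löf random points that do not compute $\emptyset'$ [FN].

Veltri [V, Theorem 4.25] proved that weakly $(n+1)$-random points return to $\Pi^0_n$ sets with a positive limiting frequency. Positivity needs less. Part (a) below is analogous to the positive density theorem of [BHMN].

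**Theorem 4.7.** *Let $x$ be a difference $n$-random point of a computable probability space, and let $P\ni x$ be $\Pi^0_n$.*

(a) *For every computable m.p.t. $T$ defined at $x$, we have $\inf_{N\ge1}\frac1N\sum_{k<N}\mathbf 1_P(T^k(x))>0$.*

(b) *For all commuting computable m.p.t.'s $T_1,\dots,T_d$ with a common domain containing $x$, there is $k>0$ such that $T_i^k(x)\in P$ for all $i$.*

*Proof.* (a) Let $U_m$ be the set of points at which one of these averages is less than $2^{-m}$. These sets are uniformly $\Sigma^0_n$ in $\operatorname{dom}T$. Fact A.8, applied to $2^{-m}-\mathbf 1_P$, gives $\mu(P\cap U_m)\le2^{-m}\mu(U_m)\le2^{-m}$. So $x\notin U_m$ for some $m$.

(b) Given $m$, find by exhaustive search a number $L$ as in Fact A.9 for $\delta=2^{-m}$. Let $U_m$ be the set of $y$ such that, for each $0<k<L$, some $T_i^k(y)$ lies outside $P$. These sets are uniformly $\Sigma^0_n$ in the common domain. For each $y$ in that domain, the set
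$$\{v\in\{0,\dots,L-1\}^d: T_1^{v_1}\cdots T_d^{v_d}(y)\in P\cap U_m\}$$
contains no configuration $\{v,v+ke_1,\dots,v+ke_d\}$ with $k>0$. It therefore has fewer than $2^{-m}L^d$ elements. Integrating over $y$ gives $\mu(P\cap U_m)\le2^{-m}$, so $x\notin U_m$ for some $m$. ∎

Neither conclusion holds for all Martin-Löf random points. The first counterexample refutes the conjecture of [DNN] for every $d\ge2$, since a map may be listed more than once.

**Theorem 4.8.** *Let $\alpha$ be a computable irrational, and let $T_1$ and $T_2$ be the rotations of $\mathbb R/\mathbb Z$ by $\alpha$ and $-\alpha$. For each $n\ge1$, there are a $\Pi^0_n$ set $P$ of positive measure and an $n$-random $x\in P$ such that no $k>0$ has both $T_1^k(x)\in P$ and $T_2^k(x)\in P$.*

*Proof.* Let $x=\Omega/4$, where $\Omega$ is Chaitin's halting probability relative to $\emptyset^{(n-1)}$. Then $x$ is $n$-random and left-c.e. relative to $\emptyset^{(n-1)}$, so $P=[x,1/4]$ is $\Pi^0_n$. If $x+k\alpha$ and $x-k\alpha$ both lie in $P$, then $k\alpha$ and $-k\alpha$ both lie in $[0,1/4]$ modulo 1. Hence $k\alpha$ is an integer, and $k=0$. ∎

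**Theorem 4.9.** *There are a computable m.p.t. $T$ on Cantor space, a $\Pi^0_1$ set $P$, and a Martin-Löf random $x\in P\cap\operatorname{dom}T$ such that*
$$\liminf_{N\to\infty}\frac1N\sum_{k<N}\mathbf 1_P(T^k(x))=0.$$

*Proof.* We identify Cantor space with $2^{\mathbb N}\times2^{\mathbb N}$ and order sequences lexicographically.

*Step 1: The transformation.*

Take a Martin-Löf random $a$ that is the limit of a computable sequence $a_0\le a_1\le\cdots$, all beginning with 1. Call a sequence $y$ *live* if $y\ge a$, and let $P=\{(y,b):y\text{ is live}\}$.

List the strings $a_s{\restriction}2k$ with $1\le k\le s$, in order of $s$ and then of $k$, without repetition, as $\sigma_0,\sigma_1,\dots$. The strings $a{\restriction}2k$ all appear, in order of length, and $\sigma_n\le a{\restriction}|\sigma_n|$ for all $n$. By monotonicity:

$(*)$ if $a{\restriction}2j$ is listed before $\sigma_n$ and $2j\le|\sigma_n|$, then $\sigma_n$ extends $a{\restriction}2j$.

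For a finite set $I$ of positive integers with maximum $j$, let $\delta_I=0^j1w$, where $w\in2^{j-1}$ is the characteristic string of $I\setminus\{j\}$. These strings are pairwise incomparable and begin with 0. Let $y^I$ be the result of replacing the first $2j$ bits of $y$ by $\delta_I$, and let $y^\emptyset=y$.

If $|\sigma_n|=2k$, let $h_n$ exchange $y^I$ and $y^{I\cup\{k\}}$ for all $y\in[\sigma_n]$ and $I\subseteq\{1,\dots,k-1\}$, and fix all other points. This is a measure-preserving involution. On pairs whose second coordinate has infinitely many zeros, define
$$T(c,1^n0b)=(h_n\cdots h_0(c),\,0^n1b).$$
This is a computable m.p.t.

For fixed $c$ and $b$, the $2^n$ points $\big(h_0^{i_0}\cdots h_{n-1}^{i_{n-1}}(c),\ i_0\cdots i_{n-1}b\big)$ form a segment of an orbit when ordered by $\sum_ji_j2^j$. Let $f_n(c)$ be the proportion of them that lie in $P$. Then $f_0$ is the indicator of the live sequences, and
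$$f_{n+1}(c)=\tfrac12\big(f_n(c)+f_n(h_n(c))\big).$$

*Step 2: Computing $f_n$.*

Let $k_n$ be the number of prefixes of $a$ among $\sigma_0,\dots,\sigma_{n-1}$. Let $k_n(y)$ be the largest $k\le k_n$ such that $y$ extends $a{\restriction}2k$. We claim that $f_n(y^I)=2^{-k_n(y)}$ whenever $y$ is live and $I\subseteq\{1,\dots,k_n(y)\}$, and that $f_n$ vanishes at all other points.

This holds for $n=0$. Assume it for $n$, and let $|\sigma_n|=2k$, $w\in[\sigma_n]$ and $I\subseteq\{1,\dots,k-1\}$. By $(*)$ we have $k_n<k$, so $f_n(w^{I\cup\{k\}})=0$. If $f_n(w^I)>0$, then $w^I=y^I$ for some live $y$ with $I\subseteq\{1,\dots,k_n(y)\}$. By $(*)$, the sequences $w$ and $y$ also agree on the replaced bits. So $w=y$ is live, which forces $\sigma_n=a{\restriction}2k$. There are now two cases.

- If $\sigma_n$ is not a prefix of $a$, then $h_n$ moves only points where $f_n$ vanishes, and nothing changes.
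- If $\sigma_n=a{\restriction}2k$, then $k_n=k-1$. For each live $w\in[\sigma_n]$, the value $2^{-(k-1)}$ at $w^I$ is shared equally with $w^{I\cup\{k\}}$. All other values are unchanged.

This proves the claim. The two cases also show that the sets $S_n=\{a^I:I\subseteq\{1,\dots,k_n\}\}$ satisfy $S_n\cup h_n(S_n)\subseteq S_{n+1}$.

*Step 3: The point.*

Let $b$ be Martin-Löf random relative to $a$. By van Lambalgen's theorem, $x=(a,b)$ is Martin-Löf random. It occupies position $b{\restriction}n$ in the segment of length $2^n$ determined by $c_n=h_{n-1}^{b_{n-1}}\cdots h_0^{b_0}(a)$. Since $c_n\in S_n$, exactly $2^{n-k_n}$ points of that segment lie in $P$.

Whenever $b_{n-1}=0$, the point $x$ lies in the first half of the segment. The average from $x$ to the end of the segment is then at most $2^{1-k_n}$. This happens for infinitely many $n$, and $k_n\to\infty$. ∎

### 4.5. Discussion

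Corollary 3.2 applies to every point, whereas Theorem 4.5 uses non-highness to turn an $x$-computable waiting time into a computable one. Theorems 3.5 and 4.6 rule out the descriptions proposed in [V] for the remaining classes.

**Question 4.10.** Is there a characterization by tests of $\mathsf R$, $\mathsf R_c$ or $\mathsf E$ that also applies to high points?

The example in Theorem 4.8 places $x$ midway between its two images. This does not happen for positive powers of one rotation, and Westrick has a positive result for rotations in that setting; see the last section of [DNN].

**Question 4.11.** Does the conjecture of [DNN] hold when $T_i=T^i$ for a single computable m.p.t. $T$?

## A. Appendix

This appendix states the results quoted above.

### A.1. Computable probability spaces

**Fact A.1.** Every $\Pi^0_n$ set is the intersection of a decreasing sequence $(P_s)$ for which there are uniformly $\Sigma^0_n$ sets $P_s^+\subseteq P_s$ and $P_s^-\subseteq\neg P_s$ with $\mu(P_s^+\cup P_s^-)=1$. For $n\ge2$, take the $P_s$ uniformly $\Sigma^0_{n-1}$, with $P_s^+=P_s$ and $P_s^-=\neg P_s$. For $n=1$, take complements of finite unions of the almost decidable balls of [HR].

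**Fact A.2** (see the appendix of [V]). Let $T$ be a computable m.p.t. Preimages of $\Sigma^0_n$ sets under the maps $T^k$ are uniformly $\Sigma^0_n$ in $\operatorname{dom}T$. If $x\in\operatorname{dom}T$ is $n$-random, then so is $T(x)$.

An $n$-random point lies in every $\Sigma^0_n$ set of measure 1. It lies in only finitely many members of any uniformly $\Sigma^0_n$ sequence with summable measures, by Markov's inequality. Since $\operatorname{dom}T$ has measure 1, both statements apply to sets that are $\Sigma^0_n$ in $\operatorname{dom}T$, provided the point lies in $\operatorname{dom}T$.

### A.2. Randomness and genericity in Cantor space

**Fact A.3** [DG]. If $x$ is not Schnorr random, then it lies in infinitely many members of a computable sequence of clopen sets whose measures have a finite computable sum.

**Fact A.4.** A point is high if and only if it computes a function dominating all computable functions (Martin; see [DH]). Every high degree contains a computably random point, and every Schnorr random point that is not high is Martin-Löf random [NST]. Every hyperimmune degree, and hence every high degree, contains a weakly 1-generic point (Kurtz; see [DH]). Weakly 1-generic points are Kurtz random and not Schnorr random [DH]. There is a high minimal degree [C].

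**Fact A.5** ([N, Theorem 3.2.35] and [DH]). The measure of a nonempty $\Pi^0_1$ set of Martin-Löf random points is a right-c.e. Martin-Löf random real. Every such real computes $\emptyset'$.

**Fact A.6** [V, Theorems 2.1, 3.1, 3.29, 3.30]. A Kurtz random point recurs in every clopen set containing it, under every computable m.p.t. defined at it. Schnorr random points lie in $\mathsf R_c$, 1-generic points lie in $\mathsf R$, and weakly 1-generic points lie in $\mathsf E$.

**Fact A.7** [V, Lemma 3.18]. Let $n\ge2$, let $P$ be $\Pi^0_n(Y)$, and let $Q$ be $\Pi^0_1(Y^{(n-2)})$ with positive measure. Then $Q$ has a $\Pi^0_1(Y^{(n-2)})$ subset of positive measure that is contained in $P$ or disjoint from $P$.

### A.3. Ergodic theory

**Fact A.8** (Maximal Ergodic Theorem; see [W]). If $f$ is integrable and $U$ is the set on which $\sum_{k<N}f\circ T^k>0$ for some $N\ge1$, then $\int_Uf\,d\mu\ge0$.

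**Fact A.9** [FK]. For all $d\ge1$ and $\delta>0$, there is $L$ such that every subset of $\{0,\dots,L-1\}^d$ with at least $\delta L^d$ elements contains a set $\{v,v+ke_1,\dots,v+ke_d\}$ with $k>0$. Here $e_1,\dots,e_d$ are the standard basis vectors.
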